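\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Real}{Re}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[The obstruction to Beltrami fields has order five]{The obstruction to
Beltrami fields with a prescribed factor has order five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which functions $f$ are the proportionality factor of a nontrivial
Beltrami field in a domain of $\RR^3$. Enciso and Peralta-Salas showed that $f$
must solve an equation of order six. We find an equation of order five, prove
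that no equation of lower order exists, and show that ours is also sufficient
under a generic nondegeneracy condition. Without this condition, an equation of
order seven characterizes the analytic factors whose level sets have no
umbilics. The factors with no nontrivial field contain an open and dense subset
of $C^k$ for all $k\geq2$ (the known range was $k\geq7$) and a residual subset
for $k=0,1$. We also prove two of the three parts of a conjecture of Clelland
and Klotz.
\end{abstract}
\maketitle

\section{Introduction}

Given a function $f$ on a domain $U\subseteq\RR^3$, a {\em Beltrami field}\/
with factor $f$ is a solution of
\begin{equation}\label{B}
\curl u=fu\,,\qquad \Div u=0\,.
\end{equation}
Such fields describe steady ideal fluids and force-free plasmas. The divergence
of the first equation gives $u\cdot\nabla f=0$, so the system is overdetermined
unless $f$ is constant. The helical flow problem, which goes back to Morgulis,
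Yudovich and Zaslavsky~\cite{MYZ}, asks for which $f$ there is a solution
$u\not\equiv0$.

The basic result is due to Enciso and Peralta-Salas~\cite{EP}. They constructed
a nonzero differential operator of order at most six that annihilates every
$C^{6,\alpha}$ factor of a nontrivial field. They deduced that only the trivial
solution exists for $f$ in an open and dense subset of $C^k(U)$, $k\geq7$.

Clelland and Klotz~\cite{CK} then brought in the geometry of the level sets. For
analytic $f$ with $f\neq0$ and $\nabla f\neq0$, they proved the following. If the
level sets are totally umbilic, nontrivial local solutions exist exactly when
these sets are pieces of parallel planes or of concentric spheres. If the level
sets have no umbilics, the space of solutions has dimension at most three. They
also pointed out that the equation of~\cite{EP} is not sufficient, and left open
the characterization of the factors. Further work concerns symmetric
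factors~\cite{Abe}, Morse critical points of the factor~\cite{PV} and
compatibility conditions for related systems~\cite{MPP,Ne}.

Our main result determines the optimal order of the obstruction and provides a
converse. We say that $x$ is a {\em non-umbilic point}\/ of $f$ if
$\nabla f(x)\neq0$ and the level set through $x$ has distinct principal
curvatures there. We say that $f$ is {\em nondegenerate}\/ at $x$ if its $5$-jet
avoids a certain proper algebraic set, described in Definition~\ref{D.nondeg}.

\begin{theorem}\label{T.main}
There is an explicit nonzero polynomial $P[f]$ in the derivatives of $f$ of
order at most five with the following properties.
\begin{enumerate}
\item If $f\in C^5(U)$ and Eq.~\eqref{B} has a nontrivial solution in $U$, then
$P[f]\equiv0$.
\item Conversely, let $U$ be simply connected and let $f\in C^\infty(U)$ be
nondegenerate at every point. If $P[f]\equiv0$, the solutions of Eq.~\eqref{B}
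in $U$ form a space of dimension exactly one.
\end{enumerate}
The order five is optimal. Every $4$-jet that is non-umbilic at a point is the
jet of the factor of a nonvanishing analytic Beltrami field defined near that
point. Hence a continuous function of the point and the $4$-jet of $f$ that has
property~(1) in all domains is identically zero.
\end{theorem}

Generic nonexistence holds well below the regularity needed to write down $P[f]$.
We give $C^k(U)$ the topology of $C^k$ convergence on compact sets.

\begin{theorem}\label{T.generic}
For every $k\geq2$, the only solution of Eq.~\eqref{B} in $U$ is $u\equiv0$ for
all $f$ in an open and dense subset of $C^k(U)$. For every $k\geq0$, there is a
residual set of $f\in C^k(U)$ for which Eq.~\eqref{B} has no nontrivial solution
in any subdomain of $U$.
\end{theorem}

The nondegeneracy condition can be removed at the cost of two derivatives.
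Together with the umbilic case treated in~\cite{CK}, the next theorem decides,
for every nonconstant analytic $f$, whether there is a nontrivial solution in
some open set.

\begin{theorem}\label{T.criterion}
There is an explicit polynomial $P_7[f]$ in the derivatives of $f$ of order at
most seven with the following property. Let $f\in C^\infty(U)$ be non-umbilic at
every point. Then $P_7[f]\equiv0$ if and only if Eq.~\eqref{B} has a nontrivial
solution near each point of an open and dense subset of $U$. If $f$ is analytic
and $U$ is simply connected, this is equivalent to the existence of a nontrivial
solution in all of $U$.
\end{theorem}

Finally, we show that nondegeneracy is the typical behavior among the factors
that do occur. As observed in~\cite{CK}, germs at the origin of analytic
solutions $(u,f)$ with $u_1(0)\neq0$ correspond bijectively to their Cauchy data
$\bar u:=u|_{x_1=0}$. These data are three analytic functions of two variables,
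subject only to $\bar u_1(0)\neq0$.

\begin{theorem}\label{T.size}
If the $6$-jet of $\bar u$ avoids a certain proper algebraic set, then $f$ is
nondegenerate at the origin and every Beltrami field near the origin with factor
$f$ is a constant multiple of $u$. In particular, $f$ determines $\bar u$ up to a
constant multiple. For $k\geq5$, the $k$-jets of the smooth nondegenerate factors
of nontrivial local Beltrami fields form a semialgebraic set of dimension
$\frac12(3k^2+7k-4)$.
\end{theorem}

For $k=5$ this set has codimension three. The theorem proves, in a precise form,
the first and third parts of~\cite[Conjecture~1.4]{CK}: the factors depend on
three functions of two variables, and a generic one has a one-dimensional space
of fields. For the second part we only have a partial result, given in
Section~\ref{S.remarks}.

Some comments are needed before the proofs. Solutions are understood in
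$L^2_{\rm loc}$. Since $\Delta u=-\curl(fu)$, a solution is of class $C^k$ if
$f\in C^k$ with $k\geq1$. In this case, as in~\cite{EP}, the equation
\begin{equation}\label{Lap}
\Delta u=-\nabla f\times u-f^2u
\end{equation}
and unique continuation~\cite{Ar} show that a nontrivial solution does not
vanish identically on any open set.

The proofs do not use the evolution equation of~\cite{EP} or the moving frames
of~\cite{CK}. In Section~\ref{S.algebra} we solve Eq.~\eqref{B} order by order at
a point, an approach used at critical points of $f$ in~\cite{PV}. At a
non-umbilic point every step is governed by one scalar expression, and for most
$f$ the first obstruction is the rank of a $4\times2$ matrix. In
Section~\ref{S.proofs} we prove the converse by differentiating the approximate
solutions with respect to the base point. The symmetry of the third derivatives
of a cubic form then forces them to fit together into an exact solution.
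Theorem~\ref{T.generic} rests on the fact that the same scalar expression can be
written in divergence form using only two derivatives of~$f$.

\section{The Beltrami equation as a problem in linear algebra}
\label{S.algebra}

In this section $f$ is smooth. For a vector field $v$, set
\[
Cv:=\curl v-fv\,,\qquad Iv:=v\cdot\nabla f\,,\qquad
Ev:=2\nabla^2f:\nabla v+v\cdot\nabla\Delta f\,,
\]
where the colon denotes the contraction of two matrices. We have the identities
\begin{align}
\Div Cv&=-f\Div v-Iv\,,\label{id1}\\
Ev&=\Delta Iv+f^2Iv+\nabla f\cdot(\curl Cv+fCv-\nabla\Div v)\,.\label{id2}
\end{align}
The second one follows from $\Delta Iv=Ev+\nabla f\cdot\Delta v$ and
\[
\Delta v=\nabla\Div v-\curl Cv-\nabla f\times v-fCv-f^2v\,.
\]
Thus every Beltrami field satisfies $Eu=0$. This is a Cartesian form of the
first torsion condition in~\cite{CK}.

Fix a point $x$. We write $y$ for the variable point and $r:=|y-x|$. A smooth
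field $v$ is {\em $m$-approximate}\/ at $x$ if
\begin{equation}\label{approx}
Cv=O(r^m)\,,\qquad \Div v=O(r^m)\,,\qquad Iv=O(r^{m+1})\,.
\end{equation}
This depends only on the $m$-jet of $v$ and the $(m+1)$-jet of $f$ at $x$. Let
$R_m(x)$ be the space of $m$-approximate polynomial fields of degree at
most~$m$. For $m\geq1$, let $K_m(x)$ be the space of their $1$-jets at $x$.
Truncation of Taylor series maps $R_{m+1}$ to $R_m$, so $K_{m+1}\subseteq K_m$.

The conditions~\eqref{approx} are a linear system for the $n_m:=3\binom{m+3}3$
Taylor coefficients of $v$. The entries of its matrix are affine functions of
the $(m+1)$-jet of $f$. We define $P_{m+1}[f](x)$ as the sum of the squares of
its minors of size $n_m-2$, so that
\begin{equation}\label{defP}
P_{m+1}[f](x)=0\quad\Longleftrightarrow\quad\dim R_m(x)\geq3\,.
\end{equation}
The operators in the Introduction are $P:=P_5$ and $P_7$. We will now reduce the
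condition $P[f]=0$ to a much smaller one.

If $v$ is $m$-approximate and $m\geq1$, Eq.~\eqref{id2} gives
\[
Ev=\tau_m(v)+O(r^m)\,,
\]
where $\tau_m(v)$ is a homogeneous polynomial of degree $m-1$ in $y-x$. It depends
only on the $m$-jet of $v$ and the $(m+2)$-jet of $f$. We set $\tau_0:=0$.

When $\nabla f(x)\neq0$, we use {\em adapted coordinates}. These are positively
oriented Cartesian coordinates with origin at $x$ in which $f_1=f_2=f_{12}=0$ and
$f_3>0$ at the origin. Subscripts on scalar functions denote derivatives. The
point is non-umbilic precisely when
\[
\delta:=f_{11}(0)-f_{22}(0)
\]
is nonzero. With $z:=y_1+iy_2$ and $c\in\CC$, we write
$h_j^c:=\nabla\Real(cz^{j+1})$.

\begin{lemma}\label{L.step}
Suppose that $\nabla f(x)\neq0$.
\begin{enumerate}
\item If $v$ is $m$-approximate and $v=O(r^j)$ with $j\leq m$, then
$v=h_j^c+O(r^{j+1})$ for some $c$. Moreover $h_m^c\in R_m$, and for $m\geq1$
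\begin{equation}\label{tauh}
\tau_m(h_m^c)=2m(m+1)\,\delta\,\Real(cz^{m-1})\,.
\end{equation}
\item A field $v\in R_m$ is the truncation of an element of $R_{m+1}$ if and only
if $\tau_m(v)=0$.
\item Let $\delta\neq0$ and $m\geq2$. If $v$ is $m$-approximate and has zero
$1$-jet, then $v=h^c_m+O(r^{m+1})$ for some $c$. In particular,
$\dim R_m=\dim K_m+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By~\eqref{approx}, the term of degree $j$ of $v$ has zero curl, zero
divergence and zero third component. It is therefore the gradient of a
homogeneous harmonic polynomial in $(y_1,y_2)$. The other claims follow by
substitution.

(2) If $v$ is the truncation of $\tilde v\in R_{m+1}$, then
$Ev=E\tilde v+O(r^m)=O(r^m)$.

Conversely, assume $\tau_m(v)=0$. Note that $\Div v\equiv0$, as it has degree less
than $m$. By Eq.~\eqref{id1}, the term of degree $m$ of $Cv$ is divergence-free.
It is then the curl of a homogeneous field of degree $m+1$, which we can take to
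be divergence-free because $\Delta$ is surjective on polynomials. Subtracting this
field from $v$ gives a field $v'$ with
\[
Cv'=O(r^{m+1})\,,\qquad\Div v'=0\,,\qquad Iv'=\varphi+O(r^{m+2})\,,
\]
where $\varphi$ is homogeneous of degree $m+1$. Eq.~\eqref{id2} shows that
$\Delta\varphi=\tau_m(v)=0$. The operator $\pd_3$ maps the homogeneous harmonic
polynomials of degree $m+2$ onto those of degree $m+1$, since these spaces have
dimensions $2m+5$ and $2m+3$ and the kernel has dimension two. So we can choose a
homogeneous harmonic $H$ with $f_3(0)\,\pd_3H=-\varphi$. Then
$v'+\nabla H\in R_{m+1}$.

(3) Suppose that the first nonzero term $h^c_j$ of $v$ has degree $2\leq j<m$.
Then $\tau_j(h^c_j)=0$ by~(2), and Eq.~\eqref{tauh} gives $c=0$, which is absurd.
\end{proof}

For a quadratic form $q(y)$, put
\[
[q]:=(q_{13},\,q_{23},\,q_{33},\,q_{11}+q_{22})\in\RR^4\,.
\]
This vector vanishes if and only if $q=\Real(cz^2)$ for some $c$. We also need the
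following quantity, evaluated at the origin of adapted coordinates:
\begin{equation}\label{Q}
Q:=f\,(f_{11}-f_{22})+2f_{123}-\frac{4f_{13}f_{23}}{f_3}\,.
\end{equation}

\begin{proposition}\label{P.low}
Let $x$ be a non-umbilic point.
\begin{enumerate}
\item The space $K_2$ has dimension three. Evaluation at $x$ maps it onto the
plane $\nabla f(x)^\perp$, with kernel spanned by $\nabla(y_1y_2)$.
\item The formula $Fv:=\pd_3\tau_2(v)$, for $v\in R_2$, defines a linear form on
$K_2$ whose kernel is $K_3$. Its value on the $1$-jet $\nabla(y_1y_2)$ is $2Q$.
\item The formula $Wv:=[\tau_3(v)]$, for $v\in R_3$, defines a linear map
$W:K_3\to\RR^4$ whose kernel is $K_4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly $R_0=\nabla f(x)^\perp$. By Lemma~\ref{L.step}, $R_1$ maps onto $R_0$ with
kernel $\{h_1^c\}$, and $K_2$ is the kernel of $\tau_1$ on $R_1$. As
$\tau_1(h_1^c)=4\delta\Real c$, we obtain~(1).

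For $m=2,3$, an element of $K_m$ determines $v\in R_m$ up to an arbitrary
$h^c_m$. By~\eqref{tauh}, it determines $\tau_m(v)$ up to an arbitrary
$\Real(c'z^{m-1})$. It lies in $K_{m+1}$ exactly when $\tau_m(v)$ is itself of this
form. This proves (2) and (3), except for the value of $F$.

To compute it, let $v=(y_2,y_1,0)+v'\in R_2$, with $v'$ homogeneous of degree two.
The condition on $Iv$ says that the third component of $v'$ is
\[
\sigma=-\frac{(f_{11}+f_{22})\,y_1y_2+f_{13}\,y_2y_3+f_{23}\,y_1y_3}{f_3}\,,
\]
where $f$ and its derivatives are evaluated at the origin. The condition on $Cv$
gives $\pd_3v'=\nabla\sigma+f\,(y_1,-y_2,0)$. Hence
\[
\pd_3Ev(0)=4f_{123}+2\nabla^2f:\nabla\pd_3v'
=4f_{123}-\frac{8f_{13}f_{23}}{f_3}+2f\delta=2Q\,.\qedhere
\]
\end{proof}

If $Q\neq0$, evaluation at $x$ thus identifies $K_3$ with the tangent plane to the
level set. Then $W$ is a $4\times2$ matrix, which depends on the $5$-jet of $f$
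and is computed by the steps in the proof of Lemma~\ref{L.step}. In this case
\begin{equation}\label{rank}
P[f](x)=0\quad\Longleftrightarrow\quad\operatorname{rank}W\leq1\,.
\end{equation}

\begin{definition}\label{D.nondeg}
For $w\in\RR^4$, let $N(w):=w_3w_4-w_1^2-w_2^2$. The function $f$ is {\em
nondegenerate}\/ at $x$ if $x$ is non-umbilic, $Q\neq0$, and $N(Wv)\neq0$ for some
$v\in K_3$.
\end{definition}

Let us check that the degenerate $5$-jets form an algebraic set. Consider the
space $\{v\in R_3:v(x)=0\}$. At a critical point it contains the gradients of all
homogeneous harmonic quartics. At a regular point with $\delta=0$ it has dimension
at least four, by Lemma~\ref{L.step}. At a non-umbilic point it has dimension
three if $Q=0$ and two otherwise. So the first two conditions in the definition
say that a matrix with polynomial entries has the largest possible rank. Where
they hold, $\dim R_3=4$, and Cramer's rule gives bases of $R_3$ that are rational
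in the jet on Zariski open sets. Lastly, with $q=\tau_3(v)$, the expression
\[
|\nabla f|^2N(Wv)=\Delta q\;\nabla^2q(\nabla f,\nabla f)-|\nabla^2q\,\nabla f|^2
\]
is a polynomial in $v$ and the jet, in any Cartesian coordinates. Nondegeneracy
is therefore a Zariski open condition. Proposition~\ref{P.example} will show that
it is not empty.

We close this section with a fact that underlies the dimension bound
of~\cite{CK}.

\begin{lemma}\label{L.finite}
On the set of non-umbilic points there are smooth matrices $A_i(x)$, analytic if
$f$ is, such that the $1$-jet $Y=(u,\nabla u)$ of any solution satisfies
$\pd_iY=A_iY$. In particular, a solution on a connected set of non-umbilic points
is determined by its $1$-jet at one point.
\end{lemma}

\begin{proof}
Let $R_2'(x)$ consist of the $v\in R_2(x)$ with
$\nabla\tau_2(v)\times\nabla f(x)=0$. By Lemma~\ref{L.step}, taking $1$-jets is a
bijection $R_2'(x)\to K_2(x)$. Being kernels of constant dimension, the spaces
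$R_2'(x)$ form a smooth (or analytic) bundle. They contain the quadratic Taylor
polynomials of all solutions. Hence $\nabla^2u$ is a linear function of $Y\in K_2$,
which we extend to all $1$-jets by orthogonal projection onto $K_2$.
\end{proof}

\section{Proof of the theorems}
\label{S.proofs}

We need two ways of turning approximate solutions into exact ones. The first one
keeps $f$ fixed. It is a version of the classical integration argument for
systems of finite type (see~\cite{BCG} for the general theory). We consider
polynomial fields $v_x(y)$ whose coefficients depend smoothly on $x$, and $D_i$
denotes the derivative with respect to $x_i$ at fixed $y$. The operators $C$,
$\Div$, $I$ and $E$ act on $y$, so they commute with $D_i$. In particular, if
$v_x\in R_{m+1}(x)$ for all $x$, then $D_iv_x$ is $m$-approximate at $x$.

\begin{lemma}\label{L.integrate}
Let $V_x=(v_x^1,\dots,v_x^d)^T$ be a smooth family of polynomial fields that are
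$1$-approximate at $x$ and have linearly independent $1$-jets there. Suppose that
\[
D_iV_x=\Lambda_i(x)V_x+O(|y-x|^3)
\]
for some matrices $\Lambda_i$. Then, near each point, there are $d$ solutions of
Eq.~\eqref{B} whose $1$-jets at each $x$ span the same space as those of the
$v_x^a$.
\end{lemma}

\begin{proof}
The $\Lambda_i$ are smooth because the $1$-jets are independent. Differentiating
again,
\[
D_jD_iV_x=(\pd_j\Lambda_i+\Lambda_i\Lambda_j)V_x+O(|y-x|^2)\,.
\]
Comparing $1$-jets, we see that $\pd_j\Lambda_i+\Lambda_i\Lambda_j$ is symmetric in
$i,j$. The Frobenius theorem then gives locally an invertible matrix $\Phi(x)$
with $\pd_i\Phi=\Lambda_i\Phi$. Each entry $\tilde v_x$ of $\Phi(x)^{-1}V_x$
satisfies $D_i\tilde v_x=O(|y-x|^3)$. Hence the field $u(x):=\tilde v_x(x)$ has the
same $1$-jet as $\tilde v_x$ at each point $x$, and so it solves Eq.~\eqref{B}.
\end{proof}

The second way changes $f$ to high order. As in~\cite{CK}, it uses the
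Cauchy--Kovalevskaya theorem.

\begin{lemma}\label{L.realize}
Let $m\geq1$ and $v\in R_m(x)$ with $v(x)\neq0$. Then there is an analytic
Beltrami field $u$ near $x$, with an analytic factor $g$, such that
$u-v=O(r^{m+1})$ and $g-f=O(r^{m+2})$.
\end{lemma}

\begin{proof}
We can assume that $f$ is a polynomial, $x=0$ and $v_1(0)\neq0$. Consider the
system
\begin{equation}\label{CKsys}
\begin{aligned}
\pd_1u_1&=-\pd_2u_2-\pd_3u_3\,,&\qquad \pd_1u_2&=\pd_2u_1+gu_3\,,\\
\pd_1u_3&=\pd_3u_1-gu_2\,,& \pd_1g&=-(u_2\,\pd_2g+u_3\,\pd_3g)/u_1\,.
\end{aligned}
\end{equation}
It says that $\Div u$, $u\cdot\nabla g$ and the last two components of
$\curl u-gu$ vanish. By~\eqref{id1}, the first component of $\curl u-gu$ is then
independent of $y_1$. So a solution of~\eqref{CKsys} is a Beltrami field provided
that
\begin{equation}\label{constr}
\pd_2u_3-\pd_3u_2=gu_1\qquad\text{on }\{y_1=0\}\,.
\end{equation}
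Solve~\eqref{CKsys} with the following data on $\{y_1=0\}$, which
satisfy~\eqref{constr}:
\[
g=f\,,\quad u_1=v_1\,,\quad u_2=v_2\,,\quad
u_3=v_3-\int_0^{y_2}(Cv)_1(0,s,y_3)\,ds\,.
\]
The pair $(v,f)$ solves~\eqref{CKsys} up to $O(r^m)$ and has the same data up to
$O(r^{m+1})$. The recursion for the Taylor coefficients then shows that $u-v$ and
$g-f$ are $O(r^{m+1})$. Furthermore,
\[
u\cdot\nabla(g-f)=-Iv-(u-v)\cdot\nabla f=O(r^{m+1})\,.
\]
So the term of degree $m+1$ of $g-f$ is constant in the direction $v(0)$. It
vanishes on the transverse plane $\{y_1=0\}$, hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
The fact that $P\neq0$ is proved in Proposition~\ref{P.example} below.

(1) Take a point with $u(x)\neq0$. The space $R_4(x)$ only involves the $5$-jet of
$f$, and it contains the Taylor polynomial of $u$. It also contains the fields
$h_4^c$, defined in any Cartesian coordinates at $x$ with $f_1=f_2=0$. Hence
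$\dim R_4(x)\geq3$ and $P[f](x)=0$. Such points are dense by unique continuation,
so $P[f]\equiv0$.

(2) By~\eqref{rank} and nondegeneracy, $W$ has rank one everywhere. Thus
$\dim K_4\equiv1$ and $\dim R_4\equiv3$. We can therefore choose locally a smooth
family $v_x\in R_4(x)$ whose $1$-jet spans $K_4(x)$.

Fix a point $x$ and use adapted coordinates there. Choose $v'\in R_3(x)$ such that
the $1$-jets of $v_x$ and $v'$ form a basis of $K_3(x)$, and put $w:=Wv'$. Since
$Wv_x=0$, nondegeneracy means that $N(w)\neq0$. The field $D_iv_x$ is
$3$-approximate, so there are numbers $\lambda_i,\theta_i$ with
\begin{equation}\label{theta}
D_iv_x=\lambda_iv_x+\theta_iv'+O(r^2)\,.
\end{equation}
We claim that $\theta_i=0$.

For all base points we have $Ev_x(y)=G_x(y-x)+O(|y-x|^4)$, with the cubic form
$G_x:=\tau_4(v_x)$. Applying $D_i$ and writing $G$ for $G_x$ at our point, we get
$\tau_3(D_iv_x)=-\pd_iG$. As $W$ depends only on the $1$-jet, Eq.~\eqref{theta}
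yields
\[
-(G_{i13},\,G_{i23},\,G_{i33},\,G_{i11}+G_{i22})=\theta_i\,(w_1,w_2,w_3,w_4)\,.
\]
The symmetry of the third derivatives of $G$ now gives, for $1\leq i,j\leq3$,
\[
\theta_iw_j=-G_{ij3}=\theta_jw_i\,,\qquad
\theta_3w_4=-G_{113}-G_{223}=\theta_1w_1+\theta_2w_2\,.
\]
Therefore
\[
w_3w_4\,\theta_j=w_j\,\theta_3w_4=w_j(\theta_1w_1+\theta_2w_2)
=(w_1^2+w_2^2)\,\theta_j\,.
\]
This reads $N(w)\,\theta_j=0$, and the claim follows.

The field $D_iv_x-\lambda_iv_x$ is thus $3$-approximate with zero $1$-jet, so it is
$O(r^3)$ by Lemma~\ref{L.step}(3). Lemma~\ref{L.integrate} now provides a
nontrivial solution near each point. Since $\dim K_4\equiv1$, Lemma~\ref{L.finite}
shows that it is unique up to a constant multiple on each small connected open
set. These local solutions can be continued along any path, and they glue to a
global one because $U$ is simply connected.

It remains to prove optimality. Given a non-umbilic $4$-jet,
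Proposition~\ref{P.low} shows that $\dim K_3\geq2$, while the elements of $K_2$
that vanish at $x$ form a line. So there is $v\in R_3(x)$ with $v(x)\neq0$, and
Lemma~\ref{L.realize} with $m=3$ gives the desired factor. The last assertion
holds because non-umbilic $4$-jets are dense.
\end{proof}

The following example shows that $P$ is nontrivial and that its zero set contains
nondegenerate jets.

\begin{proposition}\label{P.example}
Let $f:=\sqrt{y_1^2+(1+y_3)^2}+\phi$, where $\phi$ is a homogeneous polynomial of
degree five, and let $G:=\Delta\phi$. At the origin, $\delta=Q=1$ and
\[
W=\begin{pmatrix}
G_{113}&G_{123}\\ G_{123}&G_{223}\\ G_{133}&G_{233}\\
G_{111}+G_{122}&G_{112}+G_{222}\end{pmatrix}.
\]
If $\phi=a\,y_1y_2y_3^3$ with $a\neq0$, then $P[f](0)\neq0$. If $\phi=y_2^4y_3$,
then $f$ is nondegenerate at the origin and $R_4(0)$ contains a field with
$v(0)=(1,0,0)$.
\end{proposition}

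\begin{proof}
The coordinates are adapted, and the values of $\delta$ and $Q$ are immediate.
When $\phi=0$, $f$ is the radius $\rho$ of a system of cylindrical coordinates. The
field with azimuthal component $\alpha(\rho)$ and axial component $\beta(\rho)$
solves Eq.~\eqref{B} if
\[
\beta'=-\rho\alpha\,,\qquad\alpha'+\alpha/\rho=\rho\beta\,.
\]
The values of these solutions at the origin fill the tangent plane, so $W=0$ when
$\phi=0$. Adding $\phi$ does not change $R_3(0)$, and it adds $v(0)\cdot\nabla G$ to
$\tau_3(v)$. This gives the formula for $W$.

In the first case $G=6a\,y_1y_2y_3$, and $W$ has rank two. In the second case
$G=12y_2^2y_3$. The first column of $W$ is then zero and the second is
$(0,24,0,0)$, on which $N$ does not vanish.
\end{proof}

For Theorem~\ref{T.generic} we need to show that the obstruction survives
perturbations that are small only in $C^2$. We will use Ne\v cas's
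inequality~\cite{Nec,AG}: on a ball $B$ and for any integer $s$,
\begin{equation}\label{Necas}
\|\psi\|_{H^s(B)}\leq C\big(\|\psi\|_{H^{s-1}(B)}+\|\nabla\psi\|_{H^{s-1}(B)}\big)\,.
\end{equation}

\begin{proposition}\label{P.stable}
Let $f$ be smooth near a non-umbilic point $p$ with $P[f](p)\neq0$. For each small
enough ball $B_\rho$ centered at $p$ there is $\varepsilon>0$ with the following
property. If $g$ is $C^2$ in a domain containing $\overline{B_\rho}$ and
$\|g-f\|_{C^2(\overline{B_\rho})}<\varepsilon$, then the only Beltrami field with
factor $g$ in that domain is zero.
\end{proposition}

\begin{proof}
Put $A[g]:=2\nabla^2g-(\Delta g)\,\mathrm{Id}$. We first show that a Beltrami field
with a $C^2$ factor $g$ satisfies
\begin{equation}\label{divA}
\Div(A[g]\,u)=0
\end{equation}
in the sense of distributions. Differentiating $u\cdot\nabla g=0$ gives
$\sum_jg_{ij}u_j=-\sum_jg_j\,\pd_iu_j$, whose right-hand side is $C^1$. Since
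$\nabla g\cdot\Delta u=0$ by~\eqref{Lap}, we get
\[
\Div(\nabla^2g\,u)=-\nabla^2g:\nabla u\,.
\]
On the other hand, for any divergence-free $C^1$ field,
\[
\Div(\nabla^2g\,u-\Delta g\,u)=\nabla^2g:\nabla u\,,
\]
as one sees by mollifying $g$. The sum of these two identities is~\eqref{divA}.

Next, use adapted coordinates at $p$, let $A_0:=A[f](0)$, and consider the
operator with constant coefficients
\[
\mathcal Lu:=\big(\curl u,\ \Div u,\ \nabla u_3,\ \Div(A_0u)\big)\,.
\]
Because $\delta\neq0$, each of
\[
\pd_ju_3\,,\quad\pd_3u_j\,,\quad\pd_1u_1\,,\quad\pd_2u_2\,,\quad\pd_1u_2-\pd_2u_1
\]
is a linear combination of the components of $\mathcal Lu$. Modulo first
derivatives of these, the three derivatives of $\pd_1u_2$ are $\pd_2\pd_1u_1$,
$\pd_1\pd_2u_2$ and $\pd_1\pd_3u_2$. So every second derivative of $u$ is a linear
combination of first derivatives of $\mathcal Lu$. Applying~\eqref{Necas} with
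$s=0$ and $s=-1$ on the unit ball $B$, we find
\begin{equation}\label{korn}
\|u\|_{L^2(B)}\leq C_0\big(\|\mathcal Lu\|_{H^{-1}(B)}+\|u\|_{H^{-1}(B)}\big)\,.
\end{equation}

Now suppose that $g^n\to f$ in $C^2(\overline{B_\rho})$ and that $u^n$ is a
nontrivial field with factor $g^n$. By unique continuation it does not vanish
identically in $B_\rho$. So we can normalize $\hat u^n(y):=u^n(\rho y)$ by
$\|\hat u^n\|_{L^2(B)}=1$. We have $\Div\hat u^n=0$ and
\begin{align*}
\curl\hat u^n&=\rho\,g^n(\rho y)\,\hat u^n\,,\\
f_3(0)\,\hat u^n_3&=\big(\nabla f(0)-(\nabla g^n)(\rho y)\big)\cdot\hat u^n\,,\\
\Div(A_0\hat u^n)&=\Div\big((A_0-A[g^n](\rho y))\,\hat u^n\big)\,.
\end{align*}
Hence $\limsup_n\|\mathcal L\hat u^n\|_{H^{-1}(B)}\leq C_1\rho$, with $C_1$
independent of $\rho$. If $C_0C_1\rho<\frac12$, Eq.~\eqref{korn} shows that
$\liminf_n\|\hat u^n\|_{H^{-1}(B)}>0$. The embedding $L^2(B)\subset H^{-1}(B)$ is
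compact, so a subsequence converges weakly in $L^2$ to a nonzero limit. Undoing the
scaling, we obtain a nontrivial Beltrami field in $B_\rho$ with factor $f$. This
contradicts Theorem~\ref{T.main}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.generic}]
Fix a ball $B$ with $\overline B\subset U$. Using a cutoff function, any
$f\in C^k(U)$ can be approximated by functions that agree with a polynomial on
$B$. Since $P\neq0$, we can also arrange that the center of $B$ is a non-umbilic
point at which $P$ does not vanish. For $k\geq2$, Proposition~\ref{P.stable}
gives a neighborhood of each of these functions in $C^k(U)$ in which no factor
has a nontrivial field. This proves the first assertion.

For the second one, take balls $B'\Subset B\Subset U$ and a positive integer $j$.
Let $\mathcal A(B',B,j)$ be the set of $f\in C^k(U)$ that admit a solution in $B$
with $\|u\|_{L^2(B')}\geq1$ and $\|u\|_{L^2(B)}\leq j$. This set is closed. Indeed,
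if $f^n\to f$, the corresponding fields are bounded in $H^1(B')$ because
$\Delta u^n=-\curl(f^nu^n)$. So a subsequence converges weakly in $L^2(B)$ and
strongly in $L^2(B')$ to a solution with factor $f$ and the same bounds. The set
has empty interior by the previous paragraph and Theorem~\ref{T.main}(1). A
factor with a nontrivial solution in some subdomain belongs to one of the
countably many such sets whose balls have rational centers and radii.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.criterion}]
By~\eqref{defP} and Lemma~\ref{L.step}(3), $P_7[f](x)=0$ if and only if
$K_6(x)\neq0$. This holds wherever a local solution does not vanish, which gives
the necessity of $P_7[f]\equiv0$.

Conversely, assume $P_7[f]\equiv0$. The dimensions of $R_3,\dots,R_6$ are locally
constant on an open and dense set, since the rank of a continuous matrix is lower
semicontinuous. Near a point of this set,
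\[
3\geq\dim K_3\geq\dim K_4\geq\dim K_5\geq\dim K_6\geq1\,,
\]
so $K_m=K_{m+1}$ for some $m\in\{3,4,5\}$. Choose smooth families
$v^a_x\in R_{m+1}(x)$ whose $1$-jets form a basis of this space. Each $D_iv_x^a$ is
$m$-approximate, so it has the same $1$-jet as a linear combination of the $v_x^b$.
The difference is $O(r^3)$ by Lemma~\ref{L.step}(3). Lemma~\ref{L.integrate} then
gives nontrivial solutions.

Suppose now that $f$ is analytic, and take a germ of a solution at a point $p$ of
a ball $B\subset U$. Integrating the linear system of Lemma~\ref{L.finite} along
the segments issuing from $p$ extends the germ analytically to $B$. The extension
solves Eq.~\eqref{B} by the identity theorem. Thus germs of solutions continue
along all paths in $U$, and the monodromy theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.size}]
The pair $(u,f)$ is recovered from $\bar u$ by solving~\eqref{CKsys}, with the
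initial value of the factor given by~\eqref{constr}. So the $5$-jet of $f$ is a
rational function of the $6$-jet of $\bar u$, whose denominator is a power of
$\bar u_1(0)$. Nondegeneracy is therefore a Zariski open condition on the $6$-jet
of $\bar u$. It is not empty, by Lemma~\ref{L.realize} with $m=4$ and the second
example in Proposition~\ref{P.example}. When it holds, $\dim K_4(0)\leq1$, and
Lemma~\ref{L.finite} shows that $u$ is unique up to a constant multiple.

To count dimensions, let $\mathcal Z$ be the set of pairs formed by a $k$-jet $f$ at
the origin and a field $v\in R_{k-1}(0)$ with $v_1(0)\neq0$. By the proof of
Lemma~\ref{L.realize}, $\mathcal Z$ is parametrized bijectively and rationally by
the restrictions of $f,v_1,v_2$ to $\{y_1=0\}$ and of $v_3$ to the $y_3$-axis. These
are arbitrary apart from $v_1(0)\neq0$, so
\[
\dim\mathcal Z=\binom{k+2}2+2\binom{k+1}2+k=\frac{3k^2+7k+2}2\,.
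\]
The pairs with $f$ nondegenerate form a nonempty open semialgebraic subset. For
them $0\neq K_{k-1}\subseteq K_4$, so $\dim R_{k-1}=3$. The projection
$(f,v)\mapsto f$ thus has three-dimensional fibers on this subset, and its image
is semialgebraic of dimension $\dim\mathcal Z-3$.

By Lemma~\ref{L.realize}, every jet in the image comes from a nontrivial field.
Conversely, a nontrivial field with a nondegenerate factor has a nonzero $1$-jet
by Lemma~\ref{L.finite}, and then $u(0)\neq0$ because $Q\neq0$. So the set in the
statement is the union of this image and the two obtained by permuting the
coordinates cyclically.
\end{proof}

\section{Final remarks}
\label{S.remarks}

We end by indicating what our results leave open.

\subsection{The dimension of the space of solutions}

The second part of \cite[Conjecture~1.4]{CK} states that a factor whose level sets
have no umbilics has at most two linearly independent fields.
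Proposition~\ref{P.low}, Lemma~\ref{L.finite} and unique continuation prove this
for every smooth $f$ that has a non-umbilic point with $Q\neq0$. The bound is
attained by the case $\phi=0$ of Proposition~\ref{P.example}. A counterexample
would have to solve the third-order equation $Q\equiv0$, and indeed the stronger
system $F\equiv0$, $W\equiv0$. We have not been able to rule this out. Without the
term $f(f_{11}-f_{22})$, the equation $Q=0$ is the classical condition, studied by
Cayley and Darboux, for the level sets to belong to a triply orthogonal system.

\subsection{Degenerate factors}

Some hypothesis is needed in Theorem~\ref{T.main}(2). At a regular point with
$\delta=0$, Lemma~\ref{L.step} gives $\dim R_4\geq4$. So $P[f]\equiv0$ when $f$ is
the angle in cylindrical coordinates, although this factor has no nontrivial
fields~\cite{CK}. We do not know whether $P[f]\equiv0$ is sufficient for all
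non-umbilic factors. Where $Q\neq0$ one has $\dim K_3=2$, and the proof of
Theorem~\ref{T.criterion} then works with $P_6$ in place of $P_7$.

\subsection{Factors of class $C^0$ or $C^1$}

The identity~\eqref{divA} involves two derivatives of the factor, which is why
the first part of Theorem~\ref{T.generic} requires $k\geq2$. For $k=0,1$ we have
shown that the factors of nontrivial Beltrami fields form a meager set. We do not
know whether this set is nowhere dense.

\end{document}
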